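\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Motion by curvature of kinks for the generalized\\ Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sharp interface limit of the generalized Zakharov-Kuznetsov equation with a double-well potential, for interfaces which are periodic graphs. Although the equation is Hamiltonian and reversible, a kink bent along any smooth graph follows the $L^2$ gradient flow of the area. The lost surface energy is carried away by long waves. The proof rests on weighted $L^2$ identities and on a time-averaged equipartition property, valid for weak solutions of finite energy. More generally, we show that every smooth motion of the graph is produced by an explicit incoming wave.
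\end{abstract}

\section{Introduction}

We consider the generalized Zakharov-Kuznetsov equation (gZK)
\begin{equation}\label{gZK}
\partial_tU+\partial_x\big(\Delta U-W'(U)\big)=0,\quad t\in\R,\quad X=(x,y)\in\R\times\R^n,\quad n\geq1,
\end{equation}
where $W\in C^\infty(\R)$ is a double-well potential:
\begin{equation}\label{hypW}
W(\pm1)=0,\quad W>0\ \text{ elsewhere},\quad c_\pm=W''(\pm1)>0.
\end{equation}
We also assume that, for some $p\geq1$ with $(n-1)(p-1)\leq2$,
\begin{equation}\label{growth}
\forall\, |u|\geq2,\quad C^{-1}|u|^{p+1}\leq W(u)\leq C|u|^{p+1},\quad |W'(u)|\leq C|u|^p.
\end{equation}
For $W(u)=\frac12(1-u^2)^2$ and $n=1,2$, this is the defocusing modified version of the model of \cite{ZK}, written in a moving frame. For $n=1$, every defocusing odd power is allowed.

Write $2W=\omega^2$, where $\omega$ is smooth, positive on $(-1,1)$ and negative outside $[-1,1]$. The kink $H$ and its surface tension $\sigma$ are defined by
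$$
H'=\omega(H),\quad H(0)=0,\qquad \sigma=\int_{-1}^1\omega(v)\,dv.
$$
For every unit vector $\nu$, the function $H(\nu\cdot X)$ is a stationary solution of \eqref{gZK}. We ask how a kink moves when it is bent on a large scale $1/\eps$, with slopes of order one. We therefore set $u(t,X)=U(t/\eps^2,X/\eps)$ and assume that $u$ is periodic in $y$:
\begin{equation}\label{eq}
\partial_tu=\partial_x\Big(-\eps\Delta u+\frac1\eps W'(u)\Big)\quad\text{on }\Omega=\R\times\T^n,\quad \T=\R/\mathbb Z.
\end{equation}
This equation is invariant under $(t,x)\mapsto(-t,-x)$. It is the Hamiltonian flow, for the operator $\partial_x$, of the energy
$$
E_\eps(u)=\int_\Omega e_\eps(u),\qquad e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps W(u).
$$

By a \emph{solution} of \eqref{eq}, we mean a distributional solution on $[0,+\infty)$ such that
$$
u-H(x/\eps)\in C([0,+\infty),L^2)\cap L^\infty_{loc}([0,+\infty),H^1),\qquad \forall t\geq0,\quad E_\eps(u(t))\leq E_\eps(u(0)).
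$$
Such a solution exists for all data in $H(x/\eps)+H^1(\Omega)$, see Section \ref{sec:5}. Uniqueness plays no role below.

For a smooth function $g$ on $\T^n$, the area and the mean curvature of the graph $\{x=g(y)\}$ are
$$
A(g)=\int_{\T^n}\sqrt{1+|\nabla g|^2},\qquad \kappa(g)=\dv\bigg(\frac{\nabla g}{\sqrt{1+|\nabla g|^2}}\bigg).
$$
At the static level, the limit $\eps\to0$ is classical.

\medskip

\noindent\textbf{Limit of the energy (\cite{Mo}).}
\emph{If $\|u^\eps-\sgn(x-g(y))\|_{L^2}\to0$ as $\eps\to0$, then
$$\liminf_{\eps\to0}E_\eps(u^\eps)\geq\sigma A(g),$$
and $E_\eps(u^\eps)\to\sigma A(g)$ for a suitable such family.}

\medskip

Our main result describes the evolution of the families for which this bound is attained.

\begin{theorem}[Motion by curvature]\label{TH1}\quad\\
Let $g_0\in C^\infty(\T^n)$ and let $u^\eps$ be solutions of \eqref{eq} such that, as $\eps\to0$,
\begin{equation}\label{data}
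\|u^\eps(0)-\sgn(x-g_0(y))\|_{L^2}\to0
\end{equation}
and $E_\eps(u^\eps(0))\to\sigma A(g_0)$. Let $g$ be the global smooth solution of
\begin{equation}\label{flow}
\partial_tg=\frac\sigma2\,\kappa(g),\qquad g(0)=g_0.
\end{equation}
Then, for all $T>0$ and $\varphi\in C_c(\Omega)$, uniformly for $t\in[0,T]$,
\begin{align}
&\|u^\eps(t)-\sgn(x-g(t,y))\|_{L^2}\to0,\label{conv1}\\
&\int_\Omega\varphi\,e_\eps(u^\eps(t))\to\sigma\int_{\T^n}\varphi(g(t,y),y)\sqrt{1+|\nabla g(t,y)|^2}\,dy.\label{conv2}
\end{align}
\end{theorem}

Theorem \ref{TH1} is a special case of a reversible statement, which keeps track of the radiation. The radiation has amplitude $\eps$ and length $1/\eps$, so we measure it by
$$
w^\eps(t,\xi,y)=\frac1\eps\,\omega\big(u^\eps(t,\xi/\eps,y)\big),\qquad \|w^\eps(t)\|_{L^2(\Omega)}^2\leq2E_\eps(u^\eps(t)).
$$
Given \emph{any} $g\in C^\infty([0,T]\times\T^n)$, we set
\begin{equation}\label{deff}
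f_\pm=\frac12\Big(\partial_tg\mp\frac\sigma2\kappa(g)\Big)\ \text{ for }t\in[0,T],\qquad f_\pm=0\ \text{ for }t\notin[0,T],
\end{equation}
\begin{equation}\label{defw}
w(t,\xi,y)=\frac2{\sqrt{c_\pm}}\,f_\pm\Big(t+\frac\xi{c_\pm},y\Big)\quad\text{for }\pm\xi>0.
\end{equation}
Thus $f_+$ is a wave arriving from the right and $f_-$ is a wave leaving to the left.

\begin{theorem}[Interface coupled to radiation]\label{TH2}\quad\\
Let $g\in C^\infty([0,T]\times\T^n)$ and $g_0=g(0)$. Let $u^\eps$ be solutions of \eqref{eq} satisfying \eqref{data} and
\begin{equation}\label{data2}
w^\eps(0)\rightharpoonup w(0)\ \text{ in $L^2$ weak},\qquad E_\eps(u^\eps(0))\to\sigma A(g_0)+\frac12\|w(0)\|_{L^2}^2.
\end{equation}
Then \eqref{conv1} and \eqref{conv2} hold and, for all $\xi_0>0$,
\begin{equation}\label{conv3}
\sup_{t\in[0,T]}\|w^\eps(t)-w(t)\|_{L^2(|\xi|>\xi_0)}\to0.
\end{equation}
\end{theorem}

\begin{remark}
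Data satisfying \eqref{data} and \eqref{data2} exist for every $g$ (Section \ref{sec:5}). The quantity $\sigma A(g(t))+\frac12\|w(t)\|_{L^2}^2$ is constant, and the energy of the incoming wave is
$$
\frac12\|w(0)\|_{L^2}^2=\frac12\int_0^T\!\!\int_{\T^n}\Big(\partial_tg-\frac\sigma2\kappa(g)\Big)^2 .
$$
So \eqref{flow} is exactly the motion which requires no incoming wave. Along \eqref{flow}, $A(g(t))\to1$ as $t\to+\infty$: however large the deformation, all the excess area is eventually radiated. The arrow of time comes from the data only. Indeed, Theorem \ref{TH1} applied to $-u(-t,-x,y)$ and to the potential $W(-u)$ shows that the interface also flattens for negative times.

Equation \eqref{flow} is the gradient flow of the area in $L^2(\T^n)$. It differs from the mean curvature flow by the mobility factor $(1+|\nabla g|^2)^{-1/2}$. We do not treat interfaces which are not graphs or data with excess energy near the interface, and we claim neither a rate of convergence nor uniformity in $T$.
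\end{remark}

Sharp interface limits are known for the other classical flows of the energy $E_\eps$. The Allen-Cahn equation leads to the mean curvature flow (\cite{dMS}, \cite{Il}, \cite{FLS}), the Cahn-Hilliard equation to the Mullins-Sekerka problem (\cite{ABC}), and the nonlinear wave equation to timelike minimal surfaces (\cite{Je}). In each case, the limit is dissipative if and only if the equation is. For the KdV type flow \eqref{eq}, to our knowledge, the limit had not been identified.

In one space dimension, the kink of \eqref{gZK} is asymptotically stable, by Merle and Vega \cite{MV} in the cubic case and by Alegr\'\i a and Maul\'en \cite{AM} under a positivity condition on $W$. No condition of this type is needed here. For the quadratic ZK equation, localized solitons are asymptotically stable (\cite{CMPS}, \cite{FHRY}), whereas line solitons are unstable under long transverse perturbations (\cite{RT}, \cite{Ya}). The result closest in spirit to ours is due to Mizumachi \cite{Mi}, who proved that small modulations of the KP-II line soliton obey a dissipative system of Burgers type. In Theorem \ref{TH1}, the slopes are not small and the solution is far from every planar kink. Damping by radiation in Hamiltonian systems goes back to Lamb \cite{La}, see also \cite{SW}. By a different mechanism, a quadratic change of time, Brenier and Duan \cite{BD} formally obtain the curve-shortening flow from a conservative model.

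The proof of Theorem \ref{TH2} uses a relative energy of the type introduced by Jerrard and Smets \cite{JS} and, for diffuse interfaces, by Fischer, Laux and Simon \cite{FLS}. Compared with the parabolic case, two new problems arise.

(1) The total energy does not decrease. We must account for the radiation, whose energy is of order one, and prevent droplets of the wrong phase from travelling with it. Both points are handled by a Kato type identity \cite{Ka} for $(1\pm u)^2$, see Section \ref{sec:2}. As in Martel, Merle and Tsai \cite{MMT}, we add to the energy localized masses with slowly varying coefficients.

(2) The derivative of the relative energy contains the defect of equipartition, which is linear in the error. Without dissipation, this is a known obstacle in sharp interface limits (see \cite{AL}, \cite{AFM}). We show that it is a time derivative up to quadratic terms. For this, we smooth $u$ by a Bessel potential. Such a regularization was used by Kenig and Martel \cite{KM} in a virial argument for rough solutions. There the smoothing length is small, while here it has to exceed the width of the kink.

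Section \ref{sec:2} contains the weighted $L^2$ arguments and Section \ref{sec:3} the equipartition property. Theorems \ref{TH1} and \ref{TH2} are deduced from them in Section \ref{sec:4}. In Section \ref{sec:5}, we construct solutions and initial data. The Kato identity is justified in Appendix \ref{sec:A}.

\section{Weighted $L^2$ arguments for finite energy solutions}\label{sec:2}

In Sections \ref{sec:2} and \ref{sec:3}, $T>0$ is fixed and $u=u^\eps$ is any family of solutions with bounded energy which satisfies \eqref{data}. We write $\omega$ for $\omega(u)$ and $\int$ for $\int_\Omega dX$, so that
\begin{equation}\label{apriori}
\int\eps^2|\nabla u|^2+\omega^2\leq C\eps .
\end{equation}
The parameter $\eps$ is small, and $o(1)$ denotes a quantity which tends to $0$ as $\eps\to0$, uniformly for $t\in[0,T]$. We set
$$
\rho_\pm=\frac12(1\pm u)^2,\qquad \lambda=\frac12\sgn(x)\,(u-\sgn x)^2,\qquad V(t)=\int|\lambda|.
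$$
Thus $\lambda=\rho_-$ for $x>0$ and $\lambda=-\rho_+$ for $x<0$. The function $V$ measures the volume on which $u$ is in the wrong phase. By \eqref{growth}, $\rho_\pm\leq C(1+\omega^2)$.

\subsection{A Kato type identity}

\begin{lemma}\label{KATO}
Let $\varphi(t,X)$ be smooth and bounded with all its derivatives, with $\varphi=0$ for $\pm x$ large. Then $\int\varphi\rho_\pm$ is Lipschitz in time and
\begin{equation}\label{kato}\begin{split}
\frac d{dt}\int\varphi\rho_\pm&=\int(\partial_t\varphi+\eps\Delta\partial_x\varphi)\rho_\pm-\frac1\eps\int\partial_x\varphi\,(u\pm1)W'(u)\\
&\quad-\eps\int\partial_xu\,\nabla\varphi\cdot\nabla u+\int\partial_x\varphi\Big(\frac1\eps W(u)-\frac\eps2|\nabla u|^2\Big).
\end{split}\end{equation}
\end{lemma}

See Appendix \ref{sec:A} for the proof. Most error terms will be estimated by the following observation.

\begin{claim}\label{ERR}
Let $f\in C^2(\R)$ satisfy $|f|\leq C(1+W)$ and $f(1)=f(-1)=0$. If $f'(\varsigma)=0$ for some $\varsigma\in\{-1,1\}$, then
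$$
\int_{\varsigma x>0}|f(u)|\leq C\big(\eps+\sqrt{\eps V}\big).
$$
\end{claim}

\noindent\emph{Proof of Claim \ref{ERR}.}
Considering separately $u$ near $\varsigma$, $u$ near $-\varsigma$ and the other values, we see that $|f(u)|\leq C(\omega^2+|u-\varsigma||\omega|)$. We conclude by the Cauchy-Schwarz inequality and \eqref{apriori}.

\subsection{Localization of the phases}

\begin{lemma}[The wrong phase does not reach the radiation zone]\label{PHASE}
We have
\begin{equation}\label{phase}
\int\min(\eps|x|,1)\,|\lambda|=o(1),\qquad \eps V=o(1).
\end{equation}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{PHASE}.}
Let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[\frac12,+\infty)$. Set
$$
\varphi(x)=\eps\int_0^x\psi(s)e^{-\eps s}ds,\qquad J(t)=\int\varphi(|x|)|\lambda|=\int\varphi(x)\rho_-+\int\varphi(-x)\rho_+ .
$$
Then $|\varphi'|+|\varphi'''|\leq C\eps$. Moreover, $\varphi(|x|)\leq\min(\eps|x|,1)$ for all $x$, and $\min(\eps|x|,1)\leq C\varphi(|x|)$ for $|x|\geq1$. Splitting at $|x|=\eps^{-1/2}$, we get
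\begin{equation}\label{VJ}
\eps V\leq C\sqrt\eps\,(1+J).
\end{equation}
We use \eqref{kato} for the two terms of $J$, and Claim \ref{ERR} for $f(u)=(u-\varsigma)W'(u)$. This gives
$$
|J'|\leq C\big(\eps+\sqrt{\eps V}+\eps^2V\big)\leq C\eps^{1/4}(1+J).
$$
By \eqref{data}, $\lambda(0)$ converges in $L^1$, and so $J(0)\to0$. Gronwall's lemma yields $J=o(1)$. The lemma follows from \eqref{VJ} and $\int_{|x|\leq1}|\lambda|\leq C$.

\medskip

From now on, the right-hand side in Claim \ref{ERR} is $o(1)$. We also fix an intermediate scale $\ell$ and a weight $\chi$:
$$
\delta=\eps+\sup_{[0,T]}\int\min(\eps|x|,1)|\lambda|,\qquad \ell=\frac{\sqrt\delta}\eps,\qquad \chi(x)=\frac1{\cosh(x/\ell)}.
$$
Then $\ell\to+\infty$, $\eps\ell\to0$, $\int\chi\leq C\ell$ and $|\chi'|\leq\chi/\ell$. Since $\min(|x|/\ell,1)\leq\delta^{-1/2}\min(\eps|x|,1)$, we have
\begin{equation}\label{chi}
\int(1-\chi+|\chi'|)|\lambda|+\int_{|x|\geq\ell}|\lambda|=o(1).
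\end{equation}
By \eqref{apriori}, we also have
\begin{equation}\label{chi2}
\int\chi\,(\eps|\nabla u|+|\omega|)\leq C\sqrt{\eps\ell}=o(1).
\end{equation}

Let $\Phi$ be the primitive of $\omega$ such that $\Phi(\pm1)=\pm\sigma/2$. Note that $|\Phi|\leq C(1+W)$.

\begin{lemma}\label{CALIB}
Let $B=(B_1,B')\in C^\infty([0,T]\times\T^n,\R\times\R^n)$. Then
$$
\int\chi\,B\cdot\nabla\Phi(u)=\sigma\int_{\T^n}B_1+\frac\sigma2\int\lambda\,\dv B'+o(1).
$$
\end{lemma}

\noindent\emph{Proof of Lemma \ref{CALIB}.}
By Claim \ref{ERR} on each half of $\Omega$, the function $\Phi(u)-\frac\sigma2\sgn x+\frac\sigma2\lambda$ is $o(1)$ in $L^1$. Integrating by parts, the left-hand side is thus
$$
\frac\sigma2\int\dv(\chi B)\,(\lambda-\sgn x)+o(1)=\sigma\int_{\T^n}B_1+\frac\sigma2\int(\chi'B_1+\chi\dv B')\lambda+o(1),
$$
and we use \eqref{chi}.

\subsection{Almost conservation laws}

For $F_\pm\in C_c^\infty(\R\times\T^n)$, we set
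\begin{equation}\label{defq}
\varphi_\pm(t,X)=F_\pm\Big(t+\frac{\eps x}{c_\pm},y\Big),\qquad q=\frac2{\sqrt{c_\pm}}\,\varphi_\pm\quad\text{for }\pm x>0,
\end{equation}
$$
\mathcal J(t)=\int\varphi_+\,(\rho_+-2\cdot\mathbf 1_{x>0})+\int\varphi_-\,(\rho_--2\cdot\mathbf 1_{x<0}).
$$
Note that $q(t,X)=w_F(t,\eps x,y)$, where $w_F$ is defined by \eqref{defw} with $F_\pm$ in place of $f_\pm$. Hence
\begin{equation}\label{scaling}
\int q\,\omega=(w_F(t),w^\eps(t))_{L^2},\qquad \eps\int q^2=\|w_F(t)\|_{L^2}^2 .
\end{equation}

\begin{proposition}\label{ALMOST}
With $F_\pm=F_\pm(t,y)$ in the integrals below, we have
\begin{align}
\mathcal J&=-\int q\,\omega+\int(F_--F_+)\lambda+o(1),\label{J1}\\
\mathcal J'&=\int\partial_t(F_--F_+)\,\lambda-\eps\int\partial_xu\,\nabla_y(\varphi_++\varphi_-)\cdot\nabla_yu+o(1).\label{J2}
\end{align}
\end{proposition}

\noindent\emph{Proof of Proposition \ref{ALMOST}.}
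Since $\rho_++\rho_-=1+u^2$, the integrand of $\mathcal J$ on $\{\pm x>0\}$ is
$$
-\varphi_\pm(1-u^2)+(\varphi_--\varphi_+)\lambda .
$$
As $\omega'(\pm1)=\mp\sqrt{c_\pm}$, Claim \ref{ERR} applies on this set to $1-u^2-2\omega/\sqrt{c_\pm}$. Moreover,
\begin{equation}\label{freeze}
|\varphi_\pm-F_\pm(t,y)|+|\partial_t\varphi_\pm-\partial_tF_\pm(t,y)|\leq C\min(\eps|x|,1).
\end{equation}
Thus \eqref{J1} follows from \eqref{phase}.

Next, we apply \eqref{kato} with $\varphi=\varphi_\pm$, using $\partial_x\varphi_\pm=\frac\eps{c_\pm}\partial_t\varphi_\pm$. The last term of \eqref{kato} and the term $\eps\int\partial_x\varphi_\pm(\partial_xu)^2$ are $O(\eps)$. So is $\eps\int\rho_\pm\Delta\partial_x\varphi_\pm$, because $\varphi_\pm$ is supported in $|x|\leq C/\eps$. We obtain
$$
\mathcal J'=\sum_\pm\int\partial_t\varphi_\pm\,(b_\pm\mp\lambda)-\eps\int\partial_xu\,\nabla_y(\varphi_++\varphi_-)\cdot\nabla_yu+O(\eps),
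$$
where
$$
b_\pm=\rho_\pm-2\cdot\mathbf 1_{\pm x>0}\pm\lambda-\frac1{c_\pm}(u\pm1)W'(u)=(u^2-1)\mathbf 1_{\pm x>0}-\frac1{c_\pm}(u\pm1)W'(u).
$$
Claim \ref{ERR} applies to $b_\pm$ on both halves of $\Omega$, so that $\int|b_\pm|=o(1)$. Then \eqref{J2} follows from \eqref{freeze} and \eqref{phase}.

\section{Equipartition in time average}\label{sec:3}

Let $g\in C^\infty([0,T]\times\T^n)$ and $\kappa=\kappa(g)$. We extend the unit normal to the graph of $g$ independently of $x$:
$$
\nu=a\,(1,-\nabla g),\qquad a=(1+|\nabla g|^2)^{-1/2},\qquad \dv\nu=-\kappa .
$$
Let $D=\eps\nabla$ and $D_1=\eps\partial_x$. The deviation of $u$ from a kink of normal $\nu$ is measured by
$$
z=Du-\omega\,\nu,\qquad \zeta=\nu\cdot z,\qquad \mathcal E(t)=\frac1\eps\int\chi|z|^2 .
$$
The quantity $\omega\zeta/\eps$ is the linear part of the equipartition defect $\frac\eps2|\nabla u|^2-\frac1\eps W(u)$. At a fixed time, its integral against $\chi$ is only bounded by $C\sqrt{\mathcal E}$. The goal of this section is the following improvement.

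\begin{proposition}\label{EQUI}
Let $\beta\in C^\infty([0,T]\times\T^n)$. There exists $C>0$ such that, for $t\in[0,T]$,
$$
\bigg|\int_0^t\frac1\eps\int\beta\chi\,a\,\omega\zeta\bigg|\leq C\int_0^t\mathcal E+o(1).
$$
\end{proposition}

Since $W'=\omega\omega'$ and $D\cdot(\omega\nu)=\omega'(u)(\omega+\zeta)-\eps\kappa\omega$, equation \eqref{eq} reads
\begin{equation}\label{eqz}
\eps^2\partial_tu=D_1\big(-D\cdot z-\omega'(u)\zeta+\eps\kappa\omega\big).
\end{equation}
Let us first explain the argument formally. The function
\begin{equation}\label{phi0}
\phi_0(s)=\int_{-\infty}^s\tau H'(\tau)\,d\tau\quad\text{satisfies}\quad \phi_0''-\omega'(H)\phi_0'=\omega(H).
\end{equation}
Suppose that $u$ is locally close to $H(s)$, where $s=\nu\cdot X/\eps+s_0$. Testing \eqref{eqz} against $\phi_0(s)$ then produces $-a\omega\zeta$, up to quadratic terms. The position $s_0$ is unknown, so one would rather differentiate $\int\Psi(u)$, with $\Psi'(H)=\phi_0$. However, $\Psi''=H^{-1}$ is unbounded, and $u$ is too rough for the chain rule. Both problems disappear if $u$ is first convolved with a kernel which decays more slowly than $H'$.

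\subsection{Proof of Proposition \ref{EQUI} assuming a rigidity estimate}

Let $\mu=\min(\sqrt{c_+},\sqrt{c_-})$ and $\gamma=\mu/4$. Recall that $|H^{(k)}(s)|\leq C_ke^{-\mu|s|}$ for $k\geq1$. We adopt the convention $H(\pm\infty)=\pm1$. The following lemma is proved in Section \ref{sec:3.2}.

\begin{lemma}[Rigidity of the kink]\label{RIGID}
There exists $C>0$ such that, for any unit vector $\nu_0$ and any $v\in H^1_{loc}(\R^{1+n})$ with $|v|\leq1$, there exists $s_0\in[-\infty,+\infty]$ for which
$$
\int_{\R^{1+n}}e^{-2\gamma|Y|}\,|v-H(\nu_0\cdot Y+s_0)|^2dY\leq C\int_{\R^{1+n}}e^{-\gamma|Y|}\,|\nabla v-\omega(v)\nu_0|^2dY .
$$
\end{lemma}

\noindent\emph{1. Choice of the corrector.}
Let $\theta$ be the kernel of $(1-(2\gamma)^{-2}\Delta)^{-2}$ on $\R^{1+n}$. It is radial and
\begin{equation}\label{theta}
\forall\,|\alpha|\leq2,\qquad \int_{\R^{1+n}}|\partial^\alpha\theta(Y)|\,(1+|Y|)\,e^{\gamma|Y|}dY<\infty .
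\end{equation}
On functions of $s=\nu_0\cdot Y$, it acts as the convolution with $\theta_1(s)=\frac\gamma2(1+2\gamma|s|)e^{-2\gamma|s|}$. The function $\theta_1*H$ is a diffeomorphism from $\R$ onto $(-1,1)$, with $(\theta_1*H)'\geq C^{-1}e^{-2\gamma|s|}$. We define $\Theta$ on $(-1,1)$ by
$$
\Theta(\theta_1*H)=\big(1-(2\gamma)^{-2}\partial_s^2\big)^2\phi_0 .
$$
The derivative of the right-hand side is $O((1+|s|)e^{-4\gamma|s|})$, so $\Theta'$ tends to $0$ at $\pm1$. We extend $\Theta$ by constants to a bounded $C^1$ function on $\R$ with bounded derivative. By construction,
\begin{equation}\label{Theta}
\theta_1*\Theta(\theta_1*H)=\phi_0 .
\end{equation}
Let $\Psi$ be a primitive of $\Theta$. We view functions on $\Omega$ as periodic functions on $\R^{1+n}$, and we set
$$
\theta_\eps=\eps^{-1-n}\theta(\cdot/\eps),\qquad \bar u=\theta_\eps*u,\qquad m=\theta_\eps*\Theta(\bar u),\qquad \mathcal D(t)=\eps\int\beta\chi\Psi(\bar u).
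$$
For small $\eps$, we have
\begin{equation}\label{slow}
\chi(x+\eps Y_1)\leq e^{\gamma|Y|/2}\chi(x).
\end{equation}
By \eqref{theta}, the operators $D^\alpha\theta_\eps*$, $|\alpha|\leq2$, are therefore bounded on $L^\infty$ and on $L^2(\chi\,dX)$, uniformly in $\eps$. Since $|\nabla(\beta\chi)|\leq C\chi$ and $\Theta$ is bounded, we also get
\begin{equation}\label{comm}
\phi:=\theta_\eps*\big(\beta\chi\Theta(\bar u)\big)\quad\text{satisfies}\quad |D^\alpha\phi-\beta\chi D^\alpha m|\leq C\eps\chi,\quad |\alpha|\leq2 .
\end{equation}

\noindent\emph{2. Truncation.}
Let $\widetilde u=\max(-1,\min(u,1))$. Then
\begin{equation}\label{eqtilde}
D\widetilde u=\omega(\widetilde u)\nu+z\,\mathbf 1_{|u|<1}.
\end{equation}
By \eqref{hypW} and \eqref{growth},
\begin{equation}\label{over}
|u-\widetilde u|+|\omega'(u)-\omega'(\widetilde u)|\leq C|\omega|\mathbf 1_{|u|>1},\qquad |\Phi(u)-\Phi(\widetilde u)|\leq C\omega^2\mathbf 1_{|u|>1}.
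\end{equation}
We have $|z|^2\geq\omega^2-2\nu\cdot D\Phi(u)$ and $|\dv(\chi\nu)|\leq C\chi$. Thus, integrating by parts,
$$
\int_{|u|>1}\chi|z|^2\geq\int_{|u|>1}\chi\omega^2-2\int\chi\,\nu\cdot D\big(\Phi(u)-\Phi(\widetilde u)\big)\geq(1-C\eps)\int_{|u|>1}\chi\omega^2 .
$$
It follows that
\begin{equation}\label{over2}
\int\chi\Big(|u-\widetilde u|^2+|\omega(u)-\omega(\widetilde u)|^2+|\omega'(u)-\omega'(\widetilde u)|^2\Big)\leq C\eps\mathcal E .
\end{equation}

\noindent\emph{3. Approximate equation of $m$.} We claim that
\begin{equation}\label{eqm}
\frac1\eps\int\chi\,\big|DD_1m-\omega'(u)\,\nu D_1m-a\,\omega\,\nu\big|^2\leq C(\mathcal E+\eps\ell).
\end{equation}
For a unit vector $\nu_0$ with first component $a_0$, and for $v:\R^{1+n}\to[-1,1]$, set
$$
m_v=\theta*\Theta(\theta*v),\qquad \mathcal N[v]=\nabla\partial_1m_v-\omega'(v)\,\nu_0\,\partial_1m_v-a_0\,\omega(v)\,\nu_0 .
$$
If $v=H(\nu_0\cdot Y+s_0)$, then $m_v=\phi_0(\nu_0\cdot Y+s_0)$ by \eqref{Theta}, and $\mathcal N[v]=0$ by \eqref{phi0}. This remains true for $s_0=\pm\infty$. By \eqref{theta}, $\partial_1m_v$ is uniformly bounded and $\mathcal N$ is Lipschitz for the norm of $L^2(e^{-2\gamma|Y|}dY)$. Thus, by Lemma \ref{RIGID}, for $v\in H^1_{loc}$,
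\begin{equation}\label{Nv}
\int_{|Y|\leq1}|\mathcal N[v]|^2dY\leq C\int_{\R^{1+n}}e^{-\gamma|Y|}|\nabla v-\omega(v)\nu_0|^2dY .
\end{equation}
Let $\widetilde{\mathcal N}$ be the vector field inside the absolute value in \eqref{eqm}, with $u$ replaced by $\widetilde u$ everywhere, including in the definition of $m$. For $X_0\in\Omega$, we apply \eqref{Nv} to $v(Y)=\widetilde u(X_0+\eps Y)$ and $\nu_0=\nu(X_0)$. By \eqref{eqtilde} and $|\nu(X_0+\eps Y)-\nu_0|\leq C\eps|Y|$, we find
$$
\int_{|Y|\leq1}|\widetilde{\mathcal N}(X_0+\eps Y)|^2dY\leq C\int_{\R^{1+n}}e^{-\gamma|Y|}|z(X_0+\eps Y)|^2dY+C\eps^2 .
$$
We multiply by $\chi(X_0)$, integrate over $\Omega$ and use \eqref{slow}. This gives $\int\chi|\widetilde{\mathcal N}|^2\leq C(\eps\mathcal E+\eps^2\ell)$. Finally, by \eqref{over2} and the bounds on $D^\alpha\theta_\eps*$, replacing $\widetilde u$ by $u$ changes $\widetilde{\mathcal N}$ by $O(\sqrt{\eps\mathcal E})$ in $L^2(\chi\,dX)$. Thus \eqref{eqm} is proved.

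\medskip

\noindent\emph{4. Conclusion.}
Since $|\Psi(\bar u)|\leq C(1+|\bar u|)$, we have $\eps\int\chi|\Psi(\bar u)|\leq C\eps\ell$. Hence $\mathcal D=o(1)$, and the term of $\mathcal D'$ containing $\partial_t\beta$ is $o(1)$. Moreover, $\partial_t\bar u\in L^\infty([0,T],L^2)$ by \eqref{eq}, so the chain rule applies. By \eqref{eqz} and the symmetry of $\theta$,
$$
\mathcal D'=-\frac1\eps\int z\cdot\big(DD_1\phi-\omega'(u)\,\nu D_1\phi\big)-\int\kappa\,\omega D_1\phi+o(1).
$$
We now use \eqref{comm}, together with $|\omega'(u)|\leq C(1+|\omega|)$. The resulting errors, and the second integral, are bounded by
$$
C\int\chi\big(|z|+|z||\omega|+|\omega|\big)=o(1),
$$
in view of \eqref{apriori} and \eqref{chi2}. Therefore, by \eqref{eqm} and the Cauchy-Schwarz inequality,
$$
\mathcal D'=-\frac1\eps\int\beta\chi\,z\cdot\big(DD_1m-\omega'(u)\,\nu D_1m\big)+o(1)=-\frac1\eps\int\beta\chi\,a\,\omega\zeta+O(\mathcal E)+o(1).
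$$
Proposition \ref{EQUI} follows by integration in time.

\subsection{Proof of Lemma \ref{RIGID}}\label{sec:3.2}

We may assume that the right-hand side is finite.

\medskip

\noindent\emph{1. One-dimensional estimate.}
Let $v:\R\to[-1,1]$ satisfy $v'=\omega(v)+r$. We claim that, for some $s_0\in[-\infty,+\infty]$,
\begin{equation}\label{oneD}
\int_\R e^{-\gamma|s|}|v(s)-H(s+s_0)|^2ds\leq C\int_\R e^{-\gamma|s|}r^2(s)\,ds .
\end{equation}
Replacing $v(s)$ by $-v(-s)$ and $\omega$ by $\omega(-\,\cdot)$ if necessary, we assume $v(0)\geq0$. Set
$$
\tau_0=\sup\{s\leq0:\ v(s)=0\},\quad \tau_+=\inf\{s>0:\ v(s)=-\tfrac12\},\quad \tau_-=\sup\{s<\tau_0:\ v(s)=\tfrac12\},
$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. We choose $s_0=-\tau_0$.

Define $L_\pm$ by $L_\pm(H(s))=e^{\mp\sqrt{c_\pm}s}$, that is, $L_\pm(v)=\exp\big(\mp\sqrt{c_\pm}\int_0^vdv'/\omega(v')\big)$. Since $\omega'(\pm1)=\mp\sqrt{c_\pm}$, the function $L_+$ is smooth with nonvanishing derivative on $[-\frac12,1]$, and so is $L_-$ on $[-1,\frac12]$. On $(\tau_0,\tau_+)$ we have $v\geq-\frac12$, and on $(\tau_-,\tau_0)$ we have $v\leq\frac12$. On these two intervals respectively,
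$$
\frac d{ds}L_\pm(v)=\mp\sqrt{c_\pm}\,L_\pm(v)+L_\pm'(v)\,r .
$$
We integrate these linear equations starting from $\tau_0$ (the first one from $-\infty$ if $\tau_0=-\infty$). This gives
\begin{equation}\label{S}
|v(s)-H(s+s_0)|\leq CS(s)\quad\text{for }\tau_-\leq s\leq\tau_+,\qquad S(s)=\int_\R e^{-\mu|s-s'|}|r(s')|\,ds' .
\end{equation}
By the Cauchy-Schwarz inequality,
$$
e^{-\gamma|s|}S^2(s)\leq C\int_\R e^{-(\mu-\gamma)|s-s'|}e^{-\gamma|s'|}r^2(s')\,ds' .
$$
Thus, both the integral and the supremum of $e^{-\gamma|s|}S^2$ are bounded by the right-hand side of \eqref{oneD}. The bound on the integral gives the part of \eqref{oneD} on $(\tau_-,\tau_+)$. If $\tau_\pm$ is finite, the left-hand side of \eqref{S} is at least $\frac12$ at $s=\tau_\pm$. Since $\pm\tau_\pm\geq0$, we deduce
$$
\int_{\pm s>\pm\tau_\pm}e^{-\gamma|s|}ds\leq Ce^{-\gamma|\tau_\pm|}\leq Ce^{-\gamma|\tau_\pm|}S^2(\tau_\pm),
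$$
and the bound on the supremum gives the rest of \eqref{oneD}.

\medskip

\noindent\emph{2. Reduction to dimension one.}
Write $Y=s\nu_0+Y'$ with $Y'\perp\nu_0$, and let $R=\nabla v-\omega(v)\nu_0$, so that $|\nabla_{Y'}v|\leq|R|$. The probability measure $\pi$ proportional to $e^{-\gamma|Y'|}dY'$ satisfies the Poincar\'e inequality $\int|h-\int h\,d\pi|^2d\pi\leq C\int|\nabla h|^2d\pi$ (see \cite{BBCG}). Hence $\bar v(s)=\int v\,d\pi$ satisfies, for almost all $s$,
$$
\int|v-\bar v|^2d\pi\leq C\int|R|^2d\pi,\qquad |\bar v'-\omega(\bar v)|^2\leq C\int|R|^2d\pi,
$$
where we have used that $\omega$ is Lipschitz on $[-1,1]$. We integrate these bounds against $e^{-\gamma|s|}ds$ and apply \eqref{oneD} to $\bar v$. Since $|Y|\leq|s|+|Y'|\leq2|Y|$, Lemma \ref{RIGID} follows.

\section{Proof of the sharp interface limit - Theorem \ref{TH1}}\label{sec:4}

\subsection{Proof of Theorem \ref{TH1} assuming Theorem \ref{TH2}}

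Each derivative $\partial_jg$ of a smooth solution of \eqref{flow} solves a linear parabolic equation without term of order zero. By the maximum principle, $\nabla g$ stays bounded and \eqref{flow} is uniformly parabolic. Thus $g$ is global and smooth, by the classical theory (\cite{LSU}, Chapter V). For this function $g$, we have $f_+=0$ and $w(0)=0$. We only need to check that $w^\eps(0)\rightharpoonup0$.

Let $\varphi\in C_c^\infty(\R)$ be such that $0\leq\varphi\leq1$ and $\varphi=1$ on the range of $g_0$. By \eqref{data} and \eqref{over}, $\Phi(u^\eps(0))\to\frac\sigma2\sgn(x-g_0)$ in $L^1_{loc}$. Since $e_\eps(u)\geq\nu\cdot\nabla\Phi(u)$, we have at $t=0$
$$
\int\varphi(x)\,e_\eps(u^\eps)\geq-\int\dv(\varphi\nu)\Phi(u^\eps)\to\sigma A(g_0).
$$
Hence $\int(1-\varphi)e_\eps(u^\eps(0))\to0$. It follows that $w^\eps(0)\to0$ in $L^2(|\xi|>\xi_0)$ for all $\xi_0>0$. As $w^\eps(0)$ is bounded in $L^2$, it converges weakly to $0$.

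\subsection{Proof of Theorem \ref{TH2}}

We use the notation of Sections \ref{sec:2} and \ref{sec:3}. For $k\geq1$, we extend $f_\pm$ smoothly from $[0,T]$ and cut off in time. This gives $F_\pm\in C_c^\infty(\R\times\T^n)$ such that
$$
F_\pm=f_\pm\ \text{ for }t\in[0,T],\qquad F_\pm=0\ \text{ for }t\notin[-\tfrac1k,T+\tfrac1k],\qquad |F_\pm|+|\nabla_yF_\pm|\leq C .
$$
In Steps 1--3, the constants $C$ do not depend on $k$, whereas the terms $o(1)$ may depend on $k$. For $t\in[0,T]$, we have
\begin{equation}\label{Fpm}
F_-+F_+=\partial_tg,\qquad F_--F_+=\frac\sigma2\kappa,\qquad \|w_F(t)-w(t)\|_{L^2}^2\leq\frac Ck,
\end{equation}
and, by \eqref{defw},
\begin{equation}\label{flux}
\frac d{dt}\,\frac12\|w_F(t)\|_{L^2}^2=2\int_{\T^n}(F_-^2-F_+^2)=\sigma\int_{\T^n}\kappa\,\partial_tg .
\end{equation}

\noindent\emph{1. The relative energy.}
With $q$ as in \eqref{defq}, set
$$
\mathcal H(t)=\frac12\mathcal E(t)+\frac1{2\eps}\int(1-\chi)\big(|Du|^2+(\omega-\eps q)^2\big).
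$$
Expanding the squares,
$$
\mathcal H=E_\eps(u)-\int\chi\,\nu\cdot\nabla\Phi(u)-\int(1-\chi)q\,\omega+\frac\eps2\int(1-\chi)q^2 .
$$
By \eqref{chi2} and $\eps\ell\to0$, the factor $1-\chi$ can be replaced by $1$ in the last two terms, up to $o(1)$. Using Lemma \ref{CALIB} with $B=\nu$, and \eqref{scaling}, we obtain
\begin{equation}\label{Hexp}
\mathcal H=E_\eps(u)-\sigma\int_{\T^n}a+\frac\sigma2\int\kappa\lambda-(w_F,w^\eps)_{L^2}+\frac12\|w_F\|_{L^2}^2+o(1).
\end{equation}
By \eqref{J1} and \eqref{Fpm}, this can be written
\begin{equation}\label{HK}
\mathcal H=E_\eps(u)+\mathcal K+o(1),\qquad \mathcal K=\mathcal J-\sigma\int_{\T^n}a+\frac12\|w_F\|_{L^2}^2 .
\end{equation}
At $t=0$, \eqref{data} implies $\int_\R\lambda\,dx\to2g_0$ in $L^1(\T^n)$. Moreover, $\int_{\T^n}(a-\kappa g)=A(g)$ by integration by parts. Thus, by \eqref{Hexp} and \eqref{data2},
\begin{equation}\label{H0}
\lim_{\eps\to0}\mathcal H(0)=\frac12\|w_F(0)-w(0)\|_{L^2}^2\leq\frac Ck .
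\end{equation}

\noindent\emph{2. Variation of $\mathcal K$.}
By \eqref{J2}, \eqref{Fpm} and \eqref{flux},
$$
\mathcal K'=\frac\sigma2\int\lambda\,\partial_t\kappa-\sigma\int_{\T^n}\partial_ta+\sigma\int_{\T^n}\kappa\,\partial_tg-\eps\int\partial_xu\,\nabla_y(\varphi_++\varphi_-)\cdot\nabla_yu+o(1).
$$
Let $N=(0,\nabla\partial_tg)$, so that
$$
-\partial_t\nu=a\big(N-(N\cdot\nu)\nu\big),\qquad \int_{\T^n}\kappa\,\partial_tg=\int_{\T^n}N\cdot\nu .
$$
By Lemma \ref{CALIB}, the first three terms of $\mathcal K'$ add up to $\int\chi B\cdot\nabla\Phi(u)+o(1)$, where
$$
B=-\partial_t\nu+(N\cdot\nu,0,\dots,0).
$$
In the fourth term, we insert $1=\chi+(1-\chi)$. The second part is bounded by $C\mathcal H$. In the first part, we can replace $\nabla_y(\varphi_++\varphi_-)$ by $\nabla\partial_tg$, since the difference is $O(\eps|x|)$ and $\eps|x|\chi\leq C\eps\ell$. Thus
$$
\mathcal K'=\frac1\eps\int\chi\Big[a\,\omega\big(N-(N\cdot\nu)\nu\big)\cdot Du+(N\cdot\nu)\,\omega D_1u-D_1u\,(N\cdot Du)\Big]+O(\mathcal H)+o(1).
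$$
Now we substitute $Du=\omega\nu+z$ and $D_1u=a\omega+z_1$. The bracket becomes
$$
a\,\omega\big(N\cdot z-(N\cdot\nu)\zeta\big)-(a\omega+z_1)\,N\cdot z=-(N\cdot\nu)\,a\,\omega\zeta-z_1\,N\cdot z .
$$
The last term is quadratic in $z$. To the other one, we apply Proposition \ref{EQUI} with $\beta=N\cdot\nu$. We obtain
\begin{equation}\label{varK}
\mathcal K(t)-\mathcal K(0)\leq C\int_0^t\mathcal H+o(1).
\end{equation}

\noindent\emph{3. Convergence of the radiation.}
By \eqref{HK}, \eqref{varK} and $E_\eps(u(t))\leq E_\eps(u(0))$,
$$
\mathcal H(t)\leq\mathcal H(0)+C\int_0^t\mathcal H+o(1).
$$
By Gronwall's lemma and \eqref{H0}, $\limsup_{\eps\to0}\sup_{[0,T]}\mathcal H\leq C/k$. Since $\mathcal E$ does not depend on $k$, this proves
\begin{equation}\label{E0}
\mathcal E=o(1).
\end{equation}
Fix $\xi_0>0$. As $\eps\ell\to0$, we have $1-\chi\geq\frac12$ on $\{|\eps x|>\xi_0\}$ for small $\eps$. Hence
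$$
\|w^\eps(t)-w_F(t)\|_{L^2(|\xi|>\xi_0)}^2\leq4\mathcal H(t).
$$
Letting $\eps\to0$ and then $k\to+\infty$, we get \eqref{conv3} from \eqref{Fpm}.

\medskip

\noindent\emph{4. Shape of the interface.}
We claim that there exists $h=h_\eps(t)\in[-2\ell,2\ell]$ such that
\begin{equation}\label{shape}
\|u(t)-\sgn(x-g(t,y)-h)\|_{L^2}=o(1).
\end{equation}
Fix $t$ and set $P(s,y)=\Phi(\widetilde u)(t,s+g(t,y),y)$ on $\Sigma=[-2\ell,2\ell]\times\T^n$. In the corresponding region of $\Omega$, $\chi$ is bounded below. By \eqref{eqtilde}, $\nabla\Phi(\widetilde u)=\eps^{-1}\omega(\widetilde u)\big(\omega(\widetilde u)\nu+z\big)$. The vector $\nu$ is orthogonal to the level sets of $s$, and $a>0$. Thus
$$
|\nabla_yP|+(\partial_sP)_-\leq C\eps^{-1}|\omega||z|,\qquad \int_\Sigma|\nabla_yP|+(\partial_sP)_-\leq C\sqrt{\mathcal E}=o(1).
$$
Moreover, $0\leq\frac\sigma2-|P|\leq C\omega^2$. Let $\bar P(s)=\int_{\T^n}P\,dy$. By the Poincar\'e inequality in $L^1(\T^n)$,
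$$
\int_\Sigma|P-\bar P|=o(1),\qquad \int_{-2\ell}^{2\ell}\Big(\frac\sigma2-|\bar P|\Big)ds=o(1),\qquad \int_{-2\ell}^{2\ell}(\bar P')_-\,ds=o(1).
$$
Let $h$ be the first point of $[-2\ell,2\ell]$ where $\bar P\geq0$, and $h=2\ell$ if there is none. Then $\bar P<0$ for $s<h$ and, for small $\eps$, $\bar P\geq-\frac\sigma4$ for $s>h$. Therefore
$$
\Big|\bar P-\frac\sigma2\sgn(s-h)\Big|\leq3\Big(\frac\sigma2-|\bar P|\Big),\quad\text{and so}\quad \int_\Sigma\Big|P-\frac\sigma2\sgn(s-h)\Big|=o(1).
$$
We have $(v\mp1)^2\leq C|\Phi(v)\mp\frac\sigma2|$ for $|v|\leq1$, and $\|u-\widetilde u\|_{L^2}^2\leq C\eps$ by \eqref{over}. This gives \eqref{shape} in the region $|x-g|\leq2\ell$. Outside this region, $|x|\geq\ell$ and $\sgn(x-g-h)=\sgn x$, so that \eqref{chi} applies. Thus \eqref{shape} is proved.

\medskip

\noindent\emph{5. Position of the interface.}
We use Proposition \ref{ALMOST} again, now with $F_+=0$ and $F_-=\psi(t)$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[0,T]$. By \eqref{J2}, $\mathcal J(t)=\mathcal J(0)+o(1)$. By \eqref{conv3} and the $L^2$ bound on $w^\eps$,
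$$
(w_F(t),w^\eps(t))_{L^2}=4\int_0^t\!\!\int_{\T^n}f_-+o(1)=2\int_{\T^n}(g(t)-g_0)+o(1),
$$
since $\int_{\T^n}\kappa=0$. As $\int\lambda(0)\to2\int_{\T^n}g_0$, we deduce from \eqref{J1} and \eqref{scaling} that
$$
\int\lambda(t)=2\int_{\T^n}g(t)+o(1).
$$
On the other hand, \eqref{shape} and the definition of $\lambda$ give
$$
\int\lambda(t)=2\int_{\T^n}g(t)+2h+o(1)\sqrt{1+|h|}.
$$
Hence $h=o(1)$, and \eqref{conv1} follows.

Finally, by density, it is enough to prove \eqref{conv2} for $\varphi\in C_c^\infty(\Omega)$. We have $e_\eps(u)=\nu\cdot\nabla\Phi(u)+\frac1{2\eps}|z|^2$. By \eqref{E0}, \eqref{over} and \eqref{conv1},
$$
\int\varphi\,e_\eps(u)=-\int\dv(\varphi\nu)\Phi(u)+o(1)=-\frac\sigma2\int\dv(\varphi\nu)\sgn(x-g)+o(1).
$$
By the divergence theorem, this is \eqref{conv2}. Theorem \ref{TH2} is proved.

\section{Existence results}\label{sec:5}

\subsection{Global weak solutions}

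Fix $\eps>0$ and write $H_\eps=H(x/\eps)$ and $G(u)=-\eps\Delta u+\eps^{-1}W'(u)$. Note that $G(H_\eps)=0$ and that, by \eqref{growth},
\begin{equation}\label{Wprime}
|W'(H_\eps+\eta)-W'(H_\eps)|\leq C(|\eta|+|\eta|^p),\qquad H^1(\Omega)\subset L^{2p}(\Omega).
\end{equation}

\begin{proposition}\label{EXIST}
For all $\eta_0\in H^1(\Omega)$, there exists a solution of \eqref{eq} with $u(0)=H_\eps+\eta_0$.
\end{proposition}

\noindent\emph{Proof of Proposition \ref{EXIST}.}
Let $\Pi_j$ be the orthogonal projection on frequencies of size at most $j$. Consider the ordinary differential equation in $\Pi_jL^2$
$$
\partial_t\eta_j=\Pi_j\partial_xG(H_\eps+\eta_j),\qquad \eta_j(0)=\Pi_j\eta_0 .
$$
Since $\Pi_j\partial_x$ is skew-adjoint, the energy of $u_j=H_\eps+\eta_j$ is constant. Integrating by parts,
$$
\frac12\frac d{dt}\int\eta_j^2=\frac1\eps\int\partial_xH_\eps\,\big(W'(u_j)-W'(H_\eps)-W''(H_\eps)\eta_j\big)\leq C_\eps\big(1+E_\eps(u_j)\big).
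$$
Thus $\eta_j$ is global. On bounded time intervals, $\eta_j$ is bounded in $H^1$ and $\partial_t\eta_j$ is bounded in $H^{-2}$, uniformly in $j$. Along a subsequence, $\eta_j(t)$ converges for every $t$, weakly in $H^1$ and strongly in $L^2_{loc}$. By \eqref{Wprime}, the limit $\eta$ provides a distributional solution of \eqref{eq}, and $\eta\in C([0,+\infty),L^2)$ by interpolation. The energy inequality follows from lower semicontinuity and from $E_\eps(u_j(0))\to E_\eps(u(0))$.

\subsection{Construction of the initial data}

Let $g\in C^\infty([0,T]\times\T^n)$ and let $a$, $\nu$ be evaluated at $t=0$. The function $v^\eps=H\big(a\,(x-g_0)/\eps\big)$ satisfies \eqref{data} and $Dv^\eps=\omega(v^\eps)\big(\nu+(x-g_0)\nabla a\big)$. Hence
$$
E_\eps(v^\eps)=\frac1\eps\int\omega^2(v^\eps)+O(\eps)=\sigma A(g_0)+O(\eps),
$$
so that $v^\eps$ is admissible in Theorem \ref{TH1}.

For Theorem \ref{TH2}, recall that $w(0)$ is supported in $0\leq\xi\leq c_+T$ and is smooth in this strip. We cut it off at distance $\sqrt\eps$ from the boundary of the strip. This gives smooth, uniformly bounded functions $\widehat w^\eps$, supported in $\xi\geq\sqrt\eps$, with $\widehat w^\eps\to w(0)$ in $L^2$ and $\eps\|\nabla\widehat w^\eps\|_{L^2}\to0$. Set
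$$
u^\eps(0)=v^\eps-\frac\eps{\sqrt{c_+}}\,\widehat w^\eps(\eps x,y).
$$
On the support of the second term, $1-v^\eps$ and $\nabla v^\eps$ are exponentially small, and $\omega(u^\eps(0))=\eps\widehat w^\eps(\eps x,y)+O(\eps^2)$. Thus \eqref{data} and \eqref{data2} hold.

\appendix

\section{Appendix: proof of Lemma \ref{KATO}}\label{sec:A}

By \eqref{Wprime}, $W'(u)\in L^\infty([0,T],L^2)$. Let $\varrho_j$ be a sequence of standard mollifiers on $\Omega$ and let $v=\varrho_j*u\pm1$. Then
$$
\partial_tv=\partial_x\big(-\eps\Delta v+\eps^{-1}\varrho_j*W'(u)\big).
$$
The support condition on $\varphi$ ensures that $\varphi v\in H^1$. Multiplying the equation by $\varphi v$ and integrating by parts, we find
\begin{equation*}\begin{split}
\frac12\frac d{dt}\int\varphi v^2&=\frac12\int(\partial_t\varphi+\eps\Delta\partial_x\varphi)v^2-\frac\eps2\int\partial_x\varphi\,|\nabla v|^2-\eps\int\partial_xv\,\nabla\varphi\cdot\nabla v\\
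&\quad-\frac1\eps\int\partial_x(\varphi v)\,\big(\varrho_j*W'(u)\big).
\end{split}\end{equation*}
Only first derivatives of $v$ appear, and both factors in the last term converge in $L^2$ as $j\to+\infty$. After integration in time, we pass to the limit by dominated convergence. The limit of the last term is
$$
-\frac1\eps\int\big(\partial_x\varphi\,(u\pm1)+\varphi\,\partial_xu\big)W'(u)=\frac1\eps\int\partial_x\varphi\,\big(W(u)-(u\pm1)W'(u)\big),
$$
and \eqref{kato} follows.

\end{document}
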